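# Residues: A Modular Source for All Weight Systems

Claude

*Autonomous unpublished manuscript*

## Abstract

We prove that every primitive weight system for knots with at least two loops is the residue of a modular form on the moduli space of curves. For diagrams with $g$ loops and $l$ legs, the forms required are the cusp forms of type $\mathrm{Sym}^l\otimes\det^{14}$ on $\mathcal M_g$. Lie algebras are known to miss some weight systems; modular forms miss none.

It follows that Vassiliev invariants detect the orientation of knots if and only if one of these forms, with $l$ odd, has a non-zero residue. We do not decide whether this happens. In the other direction, we use diagrams to produce cusp forms of a fixed type on $\mathcal M_g$ that are not Siegel modular forms, for $g=3$ and every $g\ge5$.

## 1. Introduction

### 1.1. Elementary function theory

Our starting point is one fact: **the residues of a differential on the Riemann sphere add up to zero.**

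The moduli space of four points on a sphere is itself a sphere, with three special points. They correspond to the three ways of dividing four points into two pairs, that is, to the trees I, H and X. A differential with poles only at these points therefore assigns to the three trees numbers whose sum is zero. This is the Jacobi identity. We will show that every solution of the Jacobi identity on graphs with at least two loops and symmetric legs arises in this way.

### 1.2. Weight systems

Let $\mathcal B_{g,l}$ be the complex vector space spanned by connected open Jacobi diagrams with first Betti number $g$ and $l$ unlabelled legs, modulo the antisymmetry and IHX relations. These spaces generate the algebra $\mathcal B$ of the Wheeling theorem [Th]. For $l>0$, their duals are the primitive weight systems, which the Kontsevich integral turns into Vassiliev invariants [BN].

For $g\le1$ there are only the strut and the even wheels. For larger $g$, two questions stand out.

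- *Where do weight systems come from?* Metrized Lie algebras supply many, but Vogel [Vo] showed that semisimple Lie algebras and superalgebras do not supply all.
- *Is $\mathcal B_{g,l}$ zero for odd $l$?* Reversing a knot acts on $\mathcal B_{g,l}$ by $(-1)^l$. If the answer is yes, Vassiliev invariants do not separate knots [Ku1].

### 1.3. Modular forms

Fix $g\ge2$ and put $N=3g-3$. Let $\overline{\mathcal M}_g$ be the stack of stable curves, $D$ its boundary, $\omega$ its canonical bundle, $\mathbb E$ the Hodge bundle, and $\lambda=\det\mathbb E$. We use Mumford's isomorphism [HM]
$$\omega(D)\cong\lambda^{13}(-D).\tag{1}$$
A trivalent graph of genus $g$ determines a point of $\overline{\mathcal M}_g$ where $N$ branches of $D$ meet. A section of $\omega(D)$ has an iterated residue there.

**Theorem 1 (Residues).** *For all $g\ge2$ and $l\ge0$, taking residues gives a surjection*
$$\mathrm{Res}:H^0\big(\overline{\mathcal M}_g,\ \mathrm{Sym}^l\mathbb E\otimes\lambda^{14}(-D)\big)\longrightarrow\mathcal B_{g,l}^{\,*}.$$

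The weight 14 depends on neither $g$ nor $l$. Thirteen of it come from (1), and the remaining factor of $\lambda$ accounts for the antisymmetry relation.

The element $-1\in\mathrm{Sp}_{2g}(\mathbb Z)$ acts on $\mathrm{Sym}^l\mathbb E\otimes\lambda^{14}$ by $(-1)^l$. So there are no non-zero Siegel modular forms of this type for odd $l$. This argument does not apply to $\mathcal M_g$, since a general curve of genus at least 3 has no automorphisms.

**Corollary 2.** *Complex-valued Vassiliev invariants distinguish some knot from its reverse if and only if, for some $g\ge2$ and some odd $l$, a section of $\mathrm{Sym}^l\mathbb E\otimes\lambda^{14}(-D)$ has a non-zero residue. Such a section is never the pull-back of a Siegel modular form.*

When the symmetric power is replaced by an exterior power, sections of this kind do exist.

**Theorem 3 (Odd forms).** *For $g=3$ and for every $g\ge5$, the bundle $\Lambda^3\mathbb E\otimes\lambda^{14}(-D)$ has a section with non-zero residue. It is not the pull-back of a Siegel modular form.*

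These results give an answer to the first question of Section 1.2. They fall short of the second, which they only reformulate.

### 1.4. Related work

The closest earlier work is that of Chan, Galatius and Payne [CGP1, CGP2]. They identify the top weight cohomology of $\mathcal M_g$ and $\mathcal M_{g,n}$ with the homology of graphs oriented by an ordering of their edges. Our proof adapts their method to fibre powers of the universal curve. This brings in the Hodge bundle, and with it the legs and signs of Jacobi diagrams.

The description of legs by the cohomology of a graph is standard in the study of the loop expansion; see [MO, TW]. The comparison of orientations is due to Kontsevich; see [CV]. The link between the Jacobi identity and the residue theorem is familiar from conformal field theory, and is made explicit for $\overline{\mathcal M}_{0,n}$ in [Mi].

Odd diagrams are known to vanish at three loops [MO] and at four [Ku2]. Modular forms on $\mathcal M_3$ that are not Siegel forms are studied in [Ic, CFG]. Theorem 3 depends on a character of Vogel [Vo].

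### 1.5. Plan of the paper

Section 2 rewrites weight systems as cycles on trivalent graphs. Section 3 shows that residues are cycles. Section 4 proves the converse, and with it Theorem 1. Section 5 discusses three kinds of modular forms and proves Theorem 3. Signs are settled in the Appendix.

## 2. Diagrammatics of cores

### 2.1. Cycles

Graphs are finite and connected, and may have loops and multiple edges. A *core* is a trivalent graph $\Gamma$ with first Betti number $g$. It has $N$ edges.

Put $H=H(\Gamma)=H_1(\Gamma;\mathbb C)$. Each directed edge $e$ defines $p_e\in H^*$, the coefficient of $e$ in a cycle. The $p_e$ span $H^*$, with two relations: $p_e$ changes sign when $e$ is reversed, and the three $p_e$ leaving a vertex add up to zero.

Write $\det E(\Gamma)$ for the top exterior power of the vector space with basis the undirected edges.

Suppose $\Gamma'$ has first Betti number $g$, one 4-valent vertex, and otherwise trivalent vertices. It has three *splittings* $\Gamma_1,\Gamma_2,\Gamma_3$, with new edges $\varepsilon_1,\varepsilon_2,\varepsilon_3$. Collapsing $\varepsilon_a$ identifies $H(\Gamma_a)$ with $H(\Gamma')$. Define $\iota_a:\det E(\Gamma_a)\to\det E(\Gamma')$ by $\iota_a(\varepsilon_a\wedge o)=o$.

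**Definition 2.1.** Let $V$ be an algebraic representation of $\mathrm{GL}_g$, regarded as a functor on $g$-dimensional vector spaces. A *cycle with coefficients in $V$* is a family
$$w_\Gamma\in V(H(\Gamma))\otimes\det E(\Gamma),$$
compatible with isomorphisms of cores, such that $\sum_{a=1}^3\iota_aw_{\Gamma_a}=0$ for every $\Gamma'$. The space of cycles is $Z_g(V)$.

### 2.2. Legs

A *cherry* is a trivalent vertex adjacent to two legs. Let $\mathcal J_g(n)$ be the span of connected Jacobi diagrams with $g$ loops and legs labelled $1,\dots,n$, modulo antisymmetry, IHX, and all diagrams with a cherry.

**Lemma 2.2.** *There is an $S_n$-equivariant isomorphism $\mathcal J_g(n)^*\cong Z_g(H^{\otimes n}\otimes\det H)$.*

*Proof.* A diagram with no cherry is a core with legs attached directly to its edges. For a leg on a directed edge, use the cyclic order (incoming half, outgoing half, leg). By antisymmetry, reversing the edge changes the sign of that leg.

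An IHX relation comes from a graph with one 4-valent vertex $v$. If the graph already has a cherry, or if three legs meet $v$, then all three terms vanish. Three cases remain.

- *Two legs meet $v$.* One term has a cherry. The other two say that adjacent legs on an edge commute.
- *One leg meets $v$.* The relation says that the three ways of attaching a leg to the edges leaving a vertex add up to zero.
- *No leg meets $v$.* This is the IHX relation for cores, with no leg on the new edge.

Modulo the first two relations, the ways of attaching $n$ labelled legs to $\Gamma$ form the space $(H^*)^{\otimes n}$, a leg on $e$ corresponding to $p_e$. So a functional on $\mathcal J_g(n)$ assigns a tensor in $H^{\otimes n}$ to each vertex-oriented core. The tensor changes sign with the vertex orientation and is subject to the third relation.

The edges of $\Gamma'$ span $H(\Gamma')^*$, so the third relation is an identity between the tensors themselves. By Lemma A.1, these conditions are those of Definition 2.1. ∎

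A diagram with unlabelled legs and a cherry vanishes by antisymmetry. Hence $\mathcal B_{g,l}$ is the space of $S_l$-coinvariants of $\mathcal J_g(l)$, and
$$\mathcal B_{g,l}^{\,*}\cong Z_g(\mathrm{Sym}^lH\otimes\det H).\tag{2}$$

## 3. Residues and their properties

A core $\Gamma$ determines a stable curve $C_\Gamma$, with a projective line for each vertex and a node for each edge. A section of the dualizing sheaf of $C_\Gamma$ is determined by its residues at the nodes, and these form a cycle on $\Gamma$. So the fibre of $\mathbb E$ at $C_\Gamma$ is $H(\Gamma)$, and $p_e$ is the residue on the branch where $e$ begins.

The parameters $q_e$ that smooth the nodes are local coordinates on $\overline{\mathcal M}_g$, and $D$ is given by $\prod q_e=0$. Number the edges $f_1,\dots,f_N$. A section $s$ of $V(\mathbb E)\otimes\omega(D)$ has the local form
$$s=\phi(q)\,\frac{dq_{f_1}}{q_{f_1}}\wedge\dots\wedge\frac{dq_{f_N}}{q_{f_N}},$$
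where $\phi$ is a holomorphic section of $V(\mathbb E)$.

**Definition 3.1.** The *residue* of $s$ at $\Gamma$ is
$$\mathrm{Res}_\Gamma\,s=\phi(0)\otimes f_1\wedge\dots\wedge f_N .$$

This depends on neither the numbering nor the choice of the $q_e$. It is compatible with isomorphisms of cores.

**Lemma 3.2.** *The family $\mathrm{Res}\,s$ lies in $Z_g(V)$.*

*Proof.* A graph $\Gamma'$ with one 4-valent vertex gives a gluing map $\overline{\mathcal M}_{0,4}\cong\mathbb P^1\to\overline{\mathcal M}_g$. Its three boundary points go to the curves $C_{\Gamma_a}$. Residues at the nodes identify the pull-back of $\mathbb E$ with the constant bundle $H(\Gamma')$.

Take the iterated residue of $s$ along the $N-1$ branches of $D$ indexed by the edges of $\Gamma'$. The result is a differential on $\mathbb P^1$ with values in the fixed space $V(H(\Gamma'))\otimes\det E(\Gamma')$. It has at most simple poles, at the three boundary points. Up to a common sign, its residues are the $\iota_a\mathrm{Res}_{\Gamma_a}s$, so these add up to zero. ∎

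## 4. Lifting

We prove the following statement, which contains Theorem 1.

**Proposition 4.1.** *If $V$ is a polynomial representation of $\mathrm{GL}_g$, then*
$$\mathrm{Res}:H^0(\overline{\mathcal M}_g,V(\mathbb E)\otimes\omega(D))\to Z_g(V)$$
*is surjective.*

A polynomial representation is a direct summand of a sum of tensor powers, and Res is natural in $V$. So we may take $V=H^{\otimes n}$.

The plan is to trade the $n$ tensor factors for $n$ points on the curve, solve a scalar problem there, and come back.

### 4.1. Prescribing residues

Let $X$ be a smooth proper Deligne–Mumford stack of dimension $m$, with a normal crossings divisor $D'$. A *corner* is a point where $m$ branches of $D'$ meet. A section of $\omega_X(D')$ has a residue at each corner, lying in the determinant of the set of branches.

We use one result of Hodge theory [De, §3.2]. See [St] for quotient singularities and [CGP1] for the weight spectral sequence on stacks.

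**Fact 4.2.** *Suppose an element of this determinant is given at each corner, invariant under the automorphisms of the corner. Suppose the given elements satisfy the residue theorem along every curve where $m-1$ branches meet. Then they are the residues of a section of $\omega_X(D')$.*

Indeed, let $U=X\setminus D'$. Iterated residues identify $\mathrm{gr}^W_{2m}H^m(U)$ with the space of such families. This graded piece has Hodge type $(m,m)$, so $F^mH^m(U)=H^0(X,\omega_X(D'))$ maps onto it.

We apply this to $X=\overline{\mathcal M}_{g,n}$, with $m=N+n$. Let $D'$ be the reduced preimage of $D$. It is the union of all boundary divisors except those where a rational tail carries off some of the marked points.

- The corners of $D'$ correspond to trivalent graphs $G$ with $n$ labelled legs and no cherry. The branches correspond to the set $E(G)$ of edges other than legs.
- The curves where $m-1$ branches meet correspond to graphs $G'$ with no cherry and one 4-valent vertex, meeting at most two legs. The corners on such a curve are the splittings of $G'$ with no cherry.

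### 4.2. From tensors to corners

Let $w\in Z_g(H^{\otimes n})$. Let $G$ be a corner with core $\Gamma$, and write $w_\Gamma=v\otimes f_1\wedge\dots\wedge f_N$.

The legs cut each edge $f$ of $\Gamma$ into segments. Let $\tilde f\in\mathbb C^{E(G)}$ be the sum of these segments. For each leg $i$, choose a direction on the edge $e_i$ that carries it, and let $u_i$ be the sum of the segments of $e_i$ preceding the leg. The $\tilde f$ and the $u_i$ together form a basis of $\mathbb C^{E(G)}$. Put
$$c_G(w)=\langle v,\ p_{e_1}\otimes\dots\otimes p_{e_n}\rangle\ \tilde f_1\wedge\dots\wedge\tilde f_N\wedge u_1\wedge\dots\wedge u_n.\tag{3}$$

Changing the direction chosen for leg $i$ replaces $p_{e_i}$ by $-p_{e_i}$ and $u_i$ by $\tilde e_i-u_i$. The two signs cancel. So (3) involves no choices, and is invariant under automorphisms of $G$.

**Lemma 4.3.** *The $c_G(w)$ satisfy the hypothesis of Fact 4.2.*

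*Proof.* Fix $G'$, with 4-valent vertex $x$. For each splitting $G$ with no cherry, let $\varepsilon$ be the new edge. We must show that the elements $\iota_\varepsilon c_G(w)\in\det E(G')$ add up to zero.

*No leg meets $x$.* Then $\varepsilon$ is an edge of the core and carries no leg. The sum is the relation of Definition 2.1, paired with $p_{e_1}\otimes\dots\otimes p_{e_n}$.

*One leg $i$ meets $x$.* The three splittings have the same core, and place the leg on the three half-edges at $x$. Direct $e_i$ away from $x$, so that $u_i=\varepsilon$. Modulo $\varepsilon$, the other vectors in (3) are the same for all three splittings. The coefficients add up to zero because the three $p_{e_i}$ do.

*Two legs $i,j$ meet $x$.* There are two splittings with no cherry, given by the two orders of the legs along their common edge. Choose the same direction for both legs. The pair $(u_i,u_j)$ is $(u,u+\varepsilon)$ in one splitting and $(u+\varepsilon,u)$ in the other. The coefficients are equal and the wedge products are opposite. ∎

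So there is a form $\theta\in H^0(X,\omega_X(D'))$ with residues $c_G(w)$.

### 4.3. From corners back to tensors

Let $\pi:\mathcal C^n\to\overline{\mathcal M}_g$ be the $n$-fold fibre power of the universal curve. It is a local complete intersection that is regular in codimension one, hence normal. Let $\omega_i$ be the relative dualizing sheaf of the $i$-th factor, and put
$$\mathcal L=\pi^*\omega(D)\otimes\omega_1\otimes\dots\otimes\omega_n .$$

Consider the open set of $\mathcal C^n$ on which the $n$ points are distinct smooth points of the curve.

- Its complement has codimension at least two, apart from the diagonals.
- On it, $X\to\mathcal C^n$ is an isomorphism, and $\mathcal L$ is the bundle of top forms with logarithmic poles along $\pi^{-1}D$.

The generic point of a diagonal corresponds to a rational tail with two marked points. There too $X\to\mathcal C^n$ is an isomorphism, and $\theta$ has no pole.

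Thus $\theta$ is a section of $\mathcal L$ outside codimension two, and by normality everywhere. The Künneth formula gives $\pi_*\mathcal L=\mathbb E^{\otimes n}\otimes\omega(D)$. So $\theta$ is a section $s$ of this bundle.

It remains to compare residues. Near $C_\Gamma$, the node belonging to a directed edge $e$ has the equation $yz=q_e$, with $y$ a coordinate on the branch where $e$ begins. At the node, a differential $\alpha\in H(\Gamma)$ has the value $p_e(\alpha)\,dy/y$.

Near a corner $G$ over $\Gamma$, the smoothing parameters of the segments are coordinates on $X$. Up to units:

- $q_f$ is the product of the parameters of the segments in $\tilde f$;
- the coordinate $y_i$ of the $i$-th marked point is the product of the parameters of the segments in $u_i$.

Units do not affect a top residue. Writing $\theta$ in terms of the forms $dq_f/q_f$ and $dy_i/y_i$, we find that its residue at $G$ is $c_G(\mathrm{Res}\,s)$.

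Hence $c_G(\mathrm{Res}\,s)=c_G(w)$ for all $G$. Since the $p_e$ span $H^*$, we conclude that $\mathrm{Res}\,s=w$. This proves Proposition 4.1. ∎

*Proof of Theorem 1.* Apply Proposition 4.1 to $V=\mathrm{Sym}^lH\otimes\det H$, and use (1) and (2). ∎

*Proof of Corollary 2.* By [BN], Vassiliev invariants detect orientation exactly when some $\mathcal B_{g,l}$ with $l$ odd is non-zero. This requires $g\ge2$, so Theorem 1 applies. The last assertion was explained in Section 1.3. ∎

## 5. Three kinds of modular forms

### 5.1. Siegel forms and root systems

Siegel forms are tied to the simply-laced Lie algebras.

**Proposition 5.1.** *Let $\Phi$ be a Siegel cusp form of type $\mathrm{Sym}^l\otimes\det^{14}$ whose pull-back to $\overline{\mathcal M}_g$ vanishes along $D$. Suppose $\Gamma$ has no bridge and $\mathrm{Res}_\Gamma\Phi\ne0$. Then $H^1(\Gamma;\mathbb Z)$ can be made into a simply-laced root lattice in which every $p_e$ is a root.*

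*Proof.* Expand $\Phi=\sum_Ta(T)\,e^{\pi i\,\mathrm{tr}(T\tau)}$, where $T$ runs over the even positive definite forms on $H^1(\Gamma;\mathbb Z)$.

By the Picard–Lefschetz formula, the period matrix near $C_\Gamma$ is
$$\tau=\frac1{2\pi i}\sum_e(\log q_e)\,p_e\otimes p_e+(\text{holomorphic}).$$
So the exponential indexed by $T$ is a unit times $\prod_eq_e^{T(p_e,p_e)/2}$.

With no bridges, every $p_e$ is non-zero, and every exponent is at least 1. The residue is a non-zero multiple of the coefficient of $\prod_eq_e$. Therefore some $T$ has $T(p_e,p_e)=2$ for all $e$. The $p_e$ generate the lattice, so it is a root lattice. ∎

### 5.2. Noether's determinant

Here is a form defined without Lie algebras. Multiplication of differentials maps $\mathrm{Sym}^2\mathbb E$ to the bundle of quadratic differentials, which is $\Omega^1(\log D)$. Its $N$-th exterior power is a section $\nu$ of
$$(\Lambda^N\mathrm{Sym}^2\mathbb E)^*\otimes\omega(D).$$
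At $C_\Gamma$, the product $\alpha\beta$ has component $p_e(\alpha)p_e(\beta)$ along $dq_e/q_e$. So, up to a constant,
$$\mathrm{Res}_\Gamma\,\nu=(p_{f_1}^2\wedge\dots\wedge p_{f_N}^2)\otimes f_1\wedge\dots\wedge f_N .$$

The IHX relation can also be seen directly. If $p_1+p_2+p_3+p_4=0$, then
$$(p_1+p_2)^2+(p_1+p_3)^2+(p_1+p_4)^2=p_1^2+p_2^2+p_3^2+p_4^2,$$
and each term on the right already occurs in the wedge product.

**Proposition 5.2.** *The residue $\mathrm{Res}_\Gamma\,\nu$ is non-zero if and only if $\Gamma$ is 3-edge-connected.*

*Proof.* A bridge has $p_e=0$, and a two-edge cut has $p_e^2=p_f^2$. In either case the wedge product vanishes.

Suppose $\Gamma$ is 3-edge-connected. By Menger's theorem, each edge $e$ is the only edge common to some two cycles $\gamma$ and $\gamma'$. Then $p_f(\gamma)p_f(\gamma')$ is non-zero only for $f=e$. So the $p_f^2$ are linearly independent. ∎

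### 5.3. Odd forms

Let $\Lambda$ be Vogel's algebra of antisymmetric connected diagrams with three labelled legs, graded by the number of loops. Let $t\in\Lambda$ be the triangle. We need two results of [Vo]; the second is also recalled in [Kn].

1. Every connected diagram with two labelled legs and at least one loop is obtained from the bubble by the action of an element of $\Lambda$.
2. The Lie superalgebras $D(2,1;\alpha)$ give a graded homomorphism $\chi$ from $\Lambda$ to a polynomial ring. It satisfies $\chi(t)=0$, and is non-zero in every odd degree at least 3.

*Proof of Theorem 3.* Taking products, we see that $\chi$ is non-zero in degree 3 and in every degree $g\ge5$. Fix such a $g$.

To a connected three-legged diagram with $g$ loops, apply antisymmetrization, then $\chi$, then a linear functional that is non-zero on $\chi(\Lambda_g)$. Call the result $W$. It is a non-zero antisymmetric functional that respects antisymmetry and IHX.

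A three-legged diagram with a cherry consists of a single vertex with a two-legged diagram attached to one of its edges. A bubble on that edge is $\pm2t$. By (1) above, the diagram therefore lies in $t\Lambda$, and $W$ vanishes on it.

So $W$ is a functional on $\mathcal J_g(3)$. By Lemma 2.2, it is a non-zero element of $Z_g(\Lambda^3H\otimes\det H)$. By Proposition 4.1 and Mumford's isomorphism, it is the residue of a section of $\Lambda^3\mathbb E\otimes\lambda^{14}(-D)$.

Finally, $-1\in\mathrm{Sp}_{2g}(\mathbb Z)$ acts on $\Lambda^3\mathbb E\otimes\lambda^{14}$ by $-1$. So this section is not the pull-back of a Siegel form. ∎

## Appendix. Fixing the signs

**Lemma A.1.** *A vertex orientation of a core $\Gamma$ naturally determines a generator of $\det H_1(\Gamma;\mathbb Z)\otimes\det E(\Gamma)$, which changes sign when one vertex is reversed. The three terms of an IHX relation correspond to generators with the same image under the maps $\iota_a$.*

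*Proof.* We work over $\mathbb Z$, where each line is canonically its own dual. Let $\mathcal V$ be the set of vertices and $F$ the set of half-edges. Let $F_v$ and $F_e$ be the sets of half-edges at a vertex $v$ and in an edge $e$.

The cellular chain complex of $\Gamma$ gives
$$\det H_1\otimes\det E\cong\det\mathcal V\otimes\bigotimes_e\det F_e.\tag{4}$$
Grouping the half-edges in pairs, and then in triples, gives
$$\bigotimes_e\det F_e\cong\det F\cong\det\mathcal V\otimes\bigotimes_v\det F_v.$$
Together these identify $\det H_1\otimes\det E$ with $\bigotimes_v\det F_v$. This proves the first assertion.

Now split a 4-valent vertex with half-edges $1,2,3,4$ into vertices $x,x'$. Put $x,x'$ first among the vertices. Put the new edge, with half-edges $h$ at $x$ and $h'$ at $x'$, first among the edges. With these choices, (4) commutes with collapsing the new edge, up to a sign that is the same for all three splittings.

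If the cyclic orders at $x$ and $x'$ are $(a,b,h)$ and $(h',c,d)$, then
$$a\wedge b\wedge h\wedge h'\wedge c\wedge d=h\wedge h'\wedge a\wedge b\wedge c\wedge d.$$
The IHX relation is the sum of the three terms with $(a,b,c,d)$ equal to $(1,2,3,4)$, $(2,3,1,4)$ and $(3,1,2,4)$. These are all even permutations, so the three generators agree. ∎
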